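\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A short proof of the Gustafson--Kang--Tsai regularity criteria
for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
Gustafson, Kang and Tsai showed that a suitable weak solution of the 3-D
Navier--Stokes equations is regular at an interior point where a scaled mixed
norm of the velocity, the vorticity, or the gradient of either is small. We
derive all of their criteria from one decay estimate, obtained by splitting
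both the velocity and the pressure with a truncated Newtonian kernel. The
argument also covers the $L^1_x$ endpoints excluded from their theorem.

\section{Introduction}

This paper concerns the local regularity of {\it suitable weak solutions}
(Definition \ref{def:sws}) of the Navier--Stokes equations (NS)
\begin{equation}\label{nse}
u_t-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \dv u=0
\qquad\text{in }\Omega\times I,
\end{equation}
where $\Omega$ is a domain of $\R^3$ or the torus $\mathbb T^3$, and $I$ is a
bounded open interval. The unknowns are the velocity $u$ and the pressure $p$,
and $w=\curl u$ is the vorticity. Given $z=(x,t)$, let $B_{x,r}$ be the ball of
radius $r$ about $x$, and let $Q_{z,r}=B_{x,r}\times(t-r^2,t)$. We call $u$
{\it regular at} $z$ when it is essentially bounded on some $Q_{z,r}$. We write
$L^{s,q}=L^q_tL^s_x$, and $(u)_r$ for the mean of $u$ over $B_{x,r}$ at each
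time.

The weak solutions of Leray \cite{Leray} and Hopf \cite{Hopf} are regular under
various additional assumptions; see \cite{Serrin,ESS} and the references in the
latter. The natural assumptions are those preserved by the scaling
\begin{equation}\label{scaling}
(u,p,f)(x,t)\ \longmapsto\
(\lambda u,\lambda^2p,\lambda^3f)(\lambda x,\lambda^2t).
\end{equation}
Building on work of Scheffer \cite{Scheffer}, Caffarelli, Kohn and Nirenberg
\cite{CKN} proved that a suitable weak solution is regular at $z$ if
$\limsup_{r\to0}r^{-1}\int_{Q_{z,r}}|\nabla u|^2$ is small. Other proofs are in
\cite{Lin,LS}, and related conditions on $u$ or $w$ are in \cite{TX,GKT06}.
Gustafson, Kang and Tsai \cite{GKT} extended these results to four families of
mixed norms, those of $u$, $\nabla u$, $w$ and $\nabla w$. Later variants
include \cite{WZ,MW,CWY}. There are also criteria which ask for smallness of
$u$ in $L^{s,q}$ at one scale only, with \cite{HWZ,DW} or without \cite{Kwon} a
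condition on the pressure. These three results require $3/s+2/q<2$, whereas
\cite{GKT} allows equality.

Our aim is a short proof of the whole of \cite[Theorem 1.1]{GKT} which treats
the four families together. As in that paper, the force lies in a parabolic
Morrey space $M_{2,\gamma}$ with $\gamma>0$, that is,
\[
\norm{f}_{M_{2,\gamma}}^2:=\sup_{Q_{z,r}\subset\Omega\times I}
r^{-1-2\gamma}\int_{Q_{z,r}}|f|^2<\infty .
\]

\begin{thm}[Regularity criteria]\label{main}
For $\gamma>0$ and $1\le s,q\le\infty$ there is $\eps=\eps(s,q,\gamma)>0$ with
the following property. Let $(u,p)$ be a suitable weak solution of (NS) with
$f\in M_{2,\gamma}$, and let $z\in\Omega\times I$. Make one of these choices of
$k$ and $F$:
\begin{itemize}
\item[(i)] {\bf (Velocity)} $k=0$, and $F=u-(u)_r$ or $F=u$;
\item[(ii)] {\bf (Velocity gradient)} $k=1$ and $F=\nabla u$;
\item[(iii)] {\bf (Vorticity)} $k=1$ and $F=w$;
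\item[(iv)] {\bf (Vorticity gradient)} $k=2$, and $F=\nabla w$ or $F=\curl w$.
\end{itemize}
Then $u$ is regular at $z$ provided that $F\in L^{s,q}(Q_{z,r})$ for small $r$,
\begin{equation}\label{range}
\frac3s+\frac2q\le k+2,
\end{equation}
and
\begin{equation}\label{small}
\limsup_{r\to0_+}\ r^{k+1-\frac3s-\frac2q}\,
\norm{F}_{L^{s,q}(Q_{z,r})}\le\eps .
\end{equation}
\end{thm}

{\it Comments on Theorem \ref{main}.}

\begin{enumerate}
\item Every case of \cite[Theorem 1.1]{GKT} is included, and $\eps$ is again
independent of the size of $f$. Three restrictions made there are dropped:
$(s,q)\ne(1,\infty)$ in (iii), $s>1$ for $\curl w$ in (iv), and the assumption
$\nabla^2u\in L^{s,q}_{\rm loc}$ in (iv).

\item We quote one result on (NS), the classical criterion in which the
velocity is small in $L^3$ {\it and} the pressure is small in $L^{3/2}$
(Theorem \ref{ckn}). It is also the starting point of \cite{GKT}. The other
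tools are textbook inequalities.

\item The proof in \cite{GKT} has seven lemmas. It obtains (i) and (ii) by
iterating an estimate for $\Phi(r)=r^{-2}\int_{Q_{z,r}}(|u|^3+|p|^{3/2})$.
Three further iterations then carry smallness from $w$ to $\nabla u$, from
$\nabla w$ to $w$, and from $\curl w$ to $\nabla u$. The harmonic remainders
arising there need a second-order estimate when $q=1$.

Our proof has two lemmas and one iteration, and never shows that one hypothesis
implies another by a change of scale. In each case $\Delta u$ consists of $2-k$
derivatives of $F$. Hence $F$ controls the difference between $u$ and a
smoothed copy of $u$ (Lemma \ref{lem:v}), and this is all that the decay of
$\Phi$ requires (Lemma \ref{lem:decay}). The smoothed copy need not be small,
constant or harmonic.

\item From the proof of (i) in \cite{GKT} we keep the plan of bounding a cubic
integral by the local energy times the small norm, and then iterating $\Phi$.
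Separating the part of $u$ generated by nearby vorticity from a smooth
remainder is an idea going back to \cite{Serrin}. Versions with a harmonic
remainder appear in \cite{OLeary}, \cite[Lemma 3.6]{GKT} and \cite{CLM,Kwon},
and a coarse-grained splitting is used for a different purpose in \cite{Yu}.
Our kernel is the standard parametrix of the Laplacian. The simplification
comes from putting the smooth part of $u$ in place of the mean $(u)_r$ directly
in the estimate for $\Phi$.
\end{enumerate}

Section 2 collects the definitions and quoted results and introduces the
kernel. Section 3 contains the two lemmas and the proof of Theorem \ref{main}.

\section{Preliminaries}

We move $z$ to the origin and write $B_r$ and $Q_r$ for the balls and cylinders
based there. The letter $N$ stands for constants depending only on the
exponents involved, and repeated indices are summed. The three functionals
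\[
\Phi(r)=\frac1{r^2}\int_{Q_r}\big(|u|^3+|p|^{3/2}\big),\quad
G(r)=r^{k+1-\frac3s-\frac2q}\norm{F}_{L^{s,q}(Q_r)},\quad
\mu(r)=r^{1/2}\norm{f}_{L^2(Q_r)}
\]
are invariant under \eqref{scaling}. Note that $\mu(r)\to0$ as $r\to0$.

\begin{defi}\label{def:sws}
A {\bf suitable weak solution} of (NS) in $\Omega\times I$, $I=(t_0,t_1)$, is a
distributional solution of \eqref{nse} with
\[
u\in L^\infty(I;L^2(\Omega))\cap L^2(I;H^1(\Omega)),\qquad
p\in L^{3/2}(\Omega\times I),
\]
such that, for every $0\le\phi\in C_0^\infty(\Omega\times I)$ and almost every
$t\in I$,
\begin{multline}\label{lei}
\int_\Omega(|u|^2\phi)(\cdot,t)+2\int_{t_0}^t\!\int_\Omega|\nabla u|^2\phi\\
\le\int_{t_0}^t\!\int_\Omega\Big(|u|^2(\phi_t+\Delta\phi)
+(|u|^2+2p)\,u\cdot\nabla\phi+2f\cdot u\,\phi\Big).
\end{multline}
\end{defi}

Such a solution has $u\in L^{10/3}_{\rm loc}$, so $\Phi(r)$ is finite for small
$r$. The next theorem originates in \cite[Proposition 1]{CKN}. See \cite{Lin}
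for $f=0$, and \cite[Proposition 2.8]{LS} for $f\in M_{2,\gamma}$.

\begin{thm}\label{ckn}
For each $\gamma>0$ there is $\eps_0=\eps_0(\gamma)\in(0,1)$ such that a
suitable weak solution with $f\in M_{2,\gamma}$ and
$\liminf_{r\to0_+}\Phi(r)<\eps_0$ is regular at the origin.
\end{thm}

We use two inequalities on the fixed ball $B_2$. Both follow from their
versions on $\R^3$ by extension. The first is the Gagliardo--Nirenberg
inequality \cite{Nirenberg} with interpolation parameter $1/3$: for
$k\in\{0,1,2\}$, $1\le s\le\infty$ and $1\le m<\infty$,
\begin{equation}\label{gn}
\norm{g}_{L^3(B_2)}^3\le N\norm{g}_{L^m(B_2)}^2\norm{g}_{W^{k,s}(B_2)}
\qquad\text{if}\quad \frac2m=1+\frac k3-\frac1s .
\end{equation}
For $k=0$ this is H\"older's inequality. The second is Hardy's inequality,
\begin{equation}\label{hardy}
\sup_{y\in\R^3}\int_{B_2}\frac{|g(x)|^2}{|x-y|^2}\,dx
\le N\norm{g}_{H^1(B_2)}^2 .
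\end{equation}

Finally, fix $\chi\in C_0^\infty(B_1)$ equal to $1$ near the origin, and put
\[
K(x)=\frac{\chi(x)}{4\pi|x|}.
\]
Then $-\Delta K=\delta-\eta$ for some $\eta\in C_0^\infty(B_1)$. Thus every
$g\in L^1(B_{R+1})$ satisfies
\begin{equation}\label{param}
g=\eta*g+K*(-\Delta g)\qquad\text{in }B_R
\end{equation}
in the sense of distributions. Moreover,
\begin{equation}\label{cz}
\norm{K*g}_{W^{2,s}(B_R)}\le N\norm{g}_{L^s(B_{R+1})},\qquad 1<s<\infty .
\end{equation}
Indeed, extend $g$ by zero. By Young's inequality, $K*g$ and
$\Delta(K*g)=\eta*g-g$ have $L^s(\R^3)$ norms at most $N\norm{g}_{L^s}$, and
\eqref{cz} follows from the Calder\'on--Zygmund estimate
\cite[Chapter III]{Stein}.

\section{Local interior regularity}

Since $|w|\le2|\nabla u|$ and $|\curl w|\le2|\nabla w|$ pointwise, it is enough
to consider $F=u$, $u-(u)_r$, $w$ and $\curl w$. As $\dv u=0$, each of these
satisfies
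\[
-\Delta u=\curl^{2-k}F .
\]

In the two lemmas we work at a fixed scale. We assume that
$\overline{Q_4}\subset\Omega\times I$, that $\mu(4)\le1$ and $G(4)<\infty$, and
that \eqref{range} holds. The mean in $F$, if present, is taken over $B_4$. At
almost every time, \eqref{param} gives in $B_2$
\begin{equation}\label{split}
u=h+v,\qquad h=\eta*u,\qquad v=K*(-\Delta u)=\curl^{2-k}(K*F).
\end{equation}
Because $\eta$ is smooth and $v=u-h$,
\begin{equation}\label{hv}
\norm{h}_{C^2(B_2)}\le N\norm{u}_{L^1(B_3)},\qquad
\norm{v}_{X(B_2)}\le N\norm{u}_{X(B_3)}\quad\text{for }X=L^2,\ L^3,\ H^1 .
\end{equation}

We first show that $F$ controls $v$.

\begin{lemm}\label{lem:v}
We have $\displaystyle\int_{Q_2}|v|^3\le N\,G(4)\,\big(1+\Phi(4)\big)$.
\end{lemm}

\begin{proof}
We claim that at almost every time, with all norms of $v$ taken over $B_2$,
\begin{equation}\label{claim}
\norm{v}_{L^3}^3\le
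N\norm{v}_{L^2}^{2/q}\,\norm{v}_{H^1}^{2-2/q}\,\norm{F}_{L^s(B_3)} .
\end{equation}

Suppose first that $s>1$. If $k\ge1$ we may assume $s<\infty$, since $s=3$ also
satisfies \eqref{range}. Then
\[
\norm{v}_{W^{k,s}}\le N\norm{F}_{L^s(B_3)} .
\]
For $k\ge1$ this follows from \eqref{split} and \eqref{cz}. For $k=0$ it holds
because $v=K*(-\Delta F)=F-\eta*F$. By \eqref{range}, the exponent $m$ in
\eqref{gn} satisfies
\[
\frac56\ \ge\ \frac1m=\frac16\Big(3+k-\frac3s\Big)\ \ge\
\frac12\cdot\frac1q+\frac16\Big(1-\frac1q\Big).
\]
So H\"older's inequality and $H^1\subset L^6$ give
$\norm{v}_{L^m}\le N\norm{v}_{L^2}^{1/q}\norm{v}_{H^1}^{1-1/q}$, and \eqref{gn}
yields \eqref{claim}.

Suppose next that $s=1$. Now \eqref{range} says that $2/q\le k-1$, so $k$ is
$1$ or $2$. By \eqref{split},
$|v(x)|\le N\int_{B_3}|x-y|^{k-3}|F(y)|\,dy$. Multiply by $|v(x)|^2$ and
integrate. Using \eqref{hardy}, after the Cauchy--Schwarz inequality if $k=2$,
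we get
\[
\norm{v}_{L^3}^3
\le N\norm{F}_{L^1(B_3)}\sup_y\int_{B_2}\frac{|v(x)|^2}{|x-y|^{3-k}}\,dx
\le N\norm{F}_{L^1(B_3)}\norm{v}_{L^2}^{k-1}\norm{v}_{H^1}^{3-k}.
\]
This implies \eqref{claim}, because $2/q\le k-1$ and
$\norm{v}_{L^2}\le\norm{v}_{H^1}$.

Integrating \eqref{claim} in time, and using H\"older's inequality and
\eqref{hv}, we find
\[
\int_{Q_2}|v|^3\le N\,G(4)\,
\Big(\esssup_{-9<t<0}\int_{B_3}|u|^2+\int_{Q_3}|\nabla u|^2\Big).
\]
In \eqref{lei}, take $\phi$ equal to $1$ on $Q_3$ and vanishing outside $Q_4$
for $t<0$. This bounds the last factor by
\[
N\int_{Q_4}\big(|u|^2+|u|^3+|p||u|+|f||u|\big)\le N\big(1+\Phi(4)\big),
\]
where we used Young's inequality and $\mu(4)\le1$.
\end{proof}

The second lemma says that $\Phi$ decays up to errors controlled by $v$ and
$f$.

\begin{lemm}\label{lem:decay}
For $0<\rho\le1$,
\[
\Phi(\rho)\le N\rho\,\Phi(4)+\frac N{\rho^2}
\bigg[\Big(\Phi(4)\int_{Q_2}|v|^3\Big)^{1/2}+\mu(4)^{3/2}\bigg].
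\]
\end{lemm}

\begin{proof}
At almost every time, $-\Delta p=\partial_i\partial_j(u_iu_j)-\dv f$ in $B_4$.
Insert $u_iu_j=h_ih_j+v_iu_j+h_iv_j$ and apply \eqref{param} to $p$. This gives
$p=p_1+p_2$ in $B_1$, where
\[
p_1=\eta*p+K*\partial_i\partial_j(h_ih_j),\qquad
p_2=\partial_i\partial_j\big(K*(v_iu_j+h_iv_j)\big)-\dv(K*f).
\]
By \eqref{hv} and $K\in L^1$, the pair $(h,p_1)$ is bounded in space:
\begin{equation}\label{bounded}
\sup_{B_1}\big(|h|^3+|p_1|^{3/2}\big)\le N\int_{B_3}\big(|u|^3+|p|^{3/2}\big).
\end{equation}
By \eqref{hv} and \eqref{cz} with exponent $3/2$, the pair $(v,p_2)$ satisfies
\begin{equation}\label{rest}
\int_{B_1}\big(|v|^3+|p_2|^{3/2}\big)\le
N\norm{u}_{L^3(B_3)}^{3/2}\norm{v}_{L^3(B_2)}^{3/2}
+N\norm{f}_{L^2(B_2)}^{3/2}.
\end{equation}
Integrate \eqref{bounded} over $Q_\rho$, which gives at most $N\rho^3\Phi(4)$.
Integrate \eqref{rest} over $(-1,0)$, using H\"older's inequality in time.
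Adding the results and dividing by $\rho^2$ proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $r$ be so small that $\overline{Q_r}\subset\Omega\times I$, $\mu(r)\le1$
and $G(r)<\infty$, and let $0<\theta\le1/4$. Rescale by \eqref{scaling} with
$\lambda=r/4$, and apply the two lemmas with $\rho=4\theta$. We obtain
\[
\Phi(\theta r)\le N_1\theta\,\Phi(r)+N_1\theta^{-2}
\Big[G(r)^{1/2}\big(1+\Phi(r)\big)+\mu(r)^{3/2}\Big]
\]
with $N_1=N_1(s,q)\ge1$. Take $\theta=1/(4N_1)$, and define
$\eps=\eps(s,q,\gamma)$ by $N_1\theta^{-2}\eps^{1/2}=\eps_0/8$, with $\eps_0$
from Theorem \ref{ckn}. By \eqref{small} and $\mu(r)\to0$, there is $r_0>0$
such that $N_1\theta^{-2}[G(r)^{1/2}+\mu(r)^{3/2}]\le\eps_0/4$ for $r\le r_0$.
Therefore
\[
\Phi(\theta r)\le\tfrac12\Phi(r)+\tfrac14\eps_0,\qquad 0<r\le r_0 .
\]
By induction, $\Phi(\theta^nr_0)\le2^{-n}\Phi(r_0)+\eps_0/2$ for all $n\ge0$.
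Hence $\liminf_{r\to0_+}\Phi(r)\le\eps_0/2$, and Theorem \ref{ckn} shows that
$u$ is regular at $z$.
\end{proof}

\end{document}
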